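\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Subspaces and integral Hodge classes of Fermat varieties]
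{The lattice of projective subspaces and the integral Hodge classes of complex Fermat varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex Fermat variety of degree $m>2$ and dimension $2d$. For all $m$ and $d$, we compute the discriminant of the lattice spanned by the standard $d$-spaces of $X$, showing on the way that this lattice is primitive. We then prove the integral Hodge conjecture for the Fermat varieties of degree $m\le 11$ in every dimension. This includes the degrees $6$, $8$, $9$ and $10$, in which the standard spaces do not span the Hodge classes even over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Homology is taken with integer coefficients throughout. Fix $m>2$ and an even integer $n=2d\ge0$, put $N:=n+2$, and let $X=X_N\subset\PP^{N-1}$ be the complex Fermat variety
$$
z_1^m+\dots+z_N^m=0.
$$
A \emph{standard $d$-space} of $X$ is obtained by splitting the indices into pairs $\{j,k\}$ and imposing, for each pair, an equation $z_k=\beta_{jk}z_j$ with $\beta_{jk}^m=-1$. We consider the subgroups
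$$
\LL(X)\subset\Alg(X)\subset\Hdg(X)\subset H_n(X)
$$
generated by the standard $d$-spaces, by all algebraic $d$-cycles, and by the integral Hodge classes, respectively.

Aoki and Shioda~\cite{AS} asked whether $\LL(X)$ is primitive when $n=2$, and Degtyarev~\cite{D} proved that it is. For arbitrary $n$, the main theorem of Degtyarev and Shimada~\cite{DS} identifies the torsion of $H_n(X)/\LL(X)$ with that of an explicit quotient of a polynomial ring. They conjectured that this torsion vanishes, and checked finitely many pairs $(n,m)$ by computer.

Primitivity leaves two questions open. It gives $\Alg(X)=\Hdg(X)$ only when $\LL(X)$ and $\Hdg(X)$ have the same rank, and it does not give the discriminant of $\LL(X)$. Our results address both.

\begin{theorem}[see Section~\ref{sec:hodge}]\label{thm:hodge}
If $m\le11$, then $\Alg(X)=\Hdg(X)$ for every even $n$.
\end{theorem}

Outside the middle degree, the homology of a Fermat variety is generated by linear sections and linear subspaces. Hence \emph{the integral Hodge conjecture holds, in all codimensions, for every Fermat variety of degree at most $11$}. The essential cases are $m=6,8,9,10$, where $\LL(X)$ has infinite index in $\Hdg(X)$ for all $n\ge2$. Part of the proof applies to infinitely many degrees.

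\begin{theorem}[see Section~\ref{sub:2p}]\label{thm:2p}
If $m=2p$ with $p$ an odd prime, then $\Hdg(X)/\Alg(X)$ is a finite $p$-group for every even $n$.
\end{theorem}

To state the formula for the discriminant, we need a definition.

\begin{definition}
Let $\Omega$ be the set of $m$-th roots of unity other than $1$. A \emph{weight} is an element of the abelian group with generators $[a]$, $a\in\Omega$, and relations $[a]+[\bar a]=0$. The weight of a word $x\in\Omega^k$ is $\wt x:=[x_1]+\dots+[x_k]$. Let $b(\lambda)$ be the number of words in $\Omega^N$ of weight $\lambda$. Choose $a,c\in\Omega\setminus\{-1\}$ with $c\ne a,\bar a$, and put
$$
e_1:=\sum_{k\ge1}b(k[a]),\qquad
e_2:=\sum_{k\ge1}b(k[a]-k[c]),\qquad
e_3:=\sum_{k\ge1}b(k[a]+[-1]).
$$
These numbers do not depend on $a$ and $c$. We put $e_2:=0$ if $m\le4$, and $e_3:=0$ if $m$ is odd.
\end{definition}

\begin{theorem}[see Sections~\ref{sec:outline} and~\ref{sub:disc}]\label{thm:disc}
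For all $m>2$ and all even $n$, the lattice $\LL(X)$ is primitive in $H_n(X)$, and
$$
|\disc\LL(X)|=
\begin{cases}
m^{1-b(0)+e_1+(m-3)e_2/2}&\text{if $m$ is odd,}\\[2pt]
m^{1-b(0)}\,(m/2)^{2e_1+e_3}\,\bigl(4m^{(m-6)/2}\bigr)^{e_2}&\text{if $m$ is even.}
\end{cases}
$$
\end{theorem}

\begin{corollary}[see Section~\ref{sub:disc}]\label{cor:surface}
If $n=2$, then $|\disc\LL(X)|$ equals $m^{3(m-3)^2}$ for odd $m$, and $m^{3(m-3)^2}(m/4)^3$ for even $m$.
\end{corollary}

If $m$ is prime, or $m=4$, or $m$ is prime to $(n+1)!$, then $\LL(X)$ and $\Hdg(X)$ have the same rank~\cite{R,S1,A1}. In these cases they coincide, and Theorem~\ref{thm:disc} gives the discriminant of the whole Hodge lattice.

We do not settle the integral Hodge conjecture for Fermat varieties of arbitrary degree. The first degree left open is $m=12$.

We close with some remarks on related work. The value $m^{3(m-3)^2}$ was conjectured by Shioda~\cite{S2}. Sch\"utt, Shioda and van Luijk~\cite{SSL} confirmed it by computer, for a rational basis of lines and odd $m\le81$. Aljovin, Movasati and Villaflor Loyola~\cite{AMV} computed $\disc\LL(X)$ for a finite list of pairs $(n,m)$, and verified the integral Hodge conjecture for the quartic and quintic Fermat fourfolds. The rational version of Theorem~\ref{thm:hodge} is due to Shioda~\cite{S1}. Further rational results are in~\cite{A2,J}, and the rational Hodge conjecture for CM abelian varieties is announced in~\cite{O}. We use none of these three papers.

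The use of joins goes back to~\cite{R,S1,SK}. The filtration in Section~\ref{sub:weights} is in the spirit of Garsia and Procesi~\cite{GP}. Our approach was guided by Kostant's description of the invariants of a regular centralizer~\cite{K}, and the shape of the discriminant by the determinant of Parthasarathy, Ranga Rao and Varadarajan~\cite{PRV}. We also recall, without being able to supply a reference, unrefereed announcements by R.~Amichis Luengo of the primitivity (using Pfaffians in even degree) and of Shioda's formula for surfaces. We claim no priority for these two statements.

\medskip
\noindent{\bf Notation.}
We put $\zeta:=e^{2\pi i/m}$, $A:=\Z[\zeta]$ and $K:=\Q(\zeta)$. The sign $\sim$ means equality up to a unit of $A$. A \emph{polynomial} is an element of $A[t_1,\dots,t_k]$, viewed as a function on $\Omega^k$; thus $t_i^{-1}=t_i^{m-1}$ is a polynomial. A \emph{conjugate pair} is a set $\{a,\bar a\}\subset\Omega\setminus\{-1\}$, and a prime on a sum or product means that it has one term for each conjugate pair. For a weight $\lambda$ and $a\ne-1$, we write $\lambda(a)=-\lambda(\bar a)$ for the coefficient of $[a]$. We call $\lambda$ \emph{odd} if its coefficient of $[-1]$, which lies in $\Z/2$, is nonzero, and \emph{even} otherwise.

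\section{An outline of the proof}\label{sec:outline}

A \emph{measure} of degree $k$ is a function $\mu\colon\Omega^k\to K$. We write $\delta_a$ for the unit mass at $a\in\Omega$. A measure is \emph{integral} if
$$
\textstyle\int f\mu:=\sum_xf(x)\mu(x)\in A
$$
for every polynomial $f$. The integral measures of degree $k$ form a module $V_k$. It is dual to $(A[t]/(1+t+\dots+t^{m-1}))^{\otimes k}$, so $V_k=V_1^{\otimes k}$. For a set of weights $\Sigma$, let $V_k(\Sigma)\subset V_k$ consist of the measures supported on words with weight in $\Sigma$. We put
$$
q(a):=\frac{1-a}{m},\qquad \psi:=\sum_{a\in\Omega}q(a)\,\delta_{\bar a}\otimes\delta_a .
$$
Since $\sum_aq(a)a^k\in\{0,\pm1\}$ for all $k$, we have $\psi\in V_2(0)$.

Let $t_i$ also denote the automorphism of $X$ multiplying $z_i$ by $\zeta$, and let $G$ be the group generated by the $t_i$. Let $h\in H_n(X)$ be the class of a linear section, and $H^\circ:=h^\perp$. Then $\ip{h,h}=m$, the class $h$ is a sum of $m$ standard spaces, and $\ip{h,L}=1$ for each standard space $L$. Put
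$$
\fA:=\{x\in\Omega^N\mid x_1\cdots x_N=1\}.
$$
Let $\Lambda$ be the group of those weights that are sums of an even number of generators and are killed by the homomorphisms $[\zeta^k]\mapsto\{uk/m\}-\frac12$ for all $u$ prime to $m$. Here the braces denote the fractional part. We use the following classical facts.
\begin{itemize}
\item[(a)] $H^\circ\otimes K$ is the sum of one eigenline of $G$ for each character $x\in\fA$. The space $\Hdg(X)\otimes K$ is spanned by $h$ and the lines with $\wt x\in\Lambda$; see~\cite{S1,R}.
\item[(b)] Let $W$ be the chain $\R_{\ge0}-\zeta^{-1}\R_{\ge0}$ in $\C$, and $\eta:=e^{\pi i/m}$. Pham's sphere $S:=X\cap(\{1\}\times(\eta W)^{N-1})$ generates $H^\circ$ over $\Z[G]$, and
$$
\textstyle\sum_{g\in G}\ip{S,gS}\,g=(-1)^d(1-t_1)\cdots(1-t_N);
$$
see~\cite{P}, \cite[Section~2]{DS} and~\cite[Section~3.2]{AMV}.
\end{itemize}

For $\tau\in H_n(X)$, let $\mu_\tau$ be the measure on $\fA$ defined by $\int f\mu_\tau=\ip{\tau,fS}$. As $H_n(X)$ is unimodular, $H_n(X)/\Z h$ is dual to $H^\circ$. Hence $\tau\mapsto\mu_\tau$ induces isomorphisms
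\begin{equation}\label{eq:dict}
\begin{aligned}
(H_n(X)/\Z h)\otimes A&\cong\{\mu\in V_N\mid \mu\text{ is supported on }\fA\},\\
(\Hdg(X)/\Z h)\otimes A&\cong V_N(\Lambda).
\end{aligned}
\end{equation}
By (b), we have $\mu_{fS}(x)=(-1)^dm^{1-N}f(\bar x)\prod_i(1-x_i)$. Writing $\tau^\circ$ for the orthogonal projection of $\tau$ to $H^\circ\otimes\Q$, we obtain
\begin{equation}\label{eq:form}
\ip{\tau_1^\circ,\tau_2^\circ}=\frac{(-1)^d}{m}\sum_{x\in\fA}\frac{\mu_{\tau_1}(x)\,\mu_{\tau_2}(\bar x)}{q(x_1)\cdots q(x_N)} .
\end{equation}
A measure of even degree $N\ge2$ is \emph{algebraic} if it is an $A$-linear combination of measures $\mu_\tau$ with $\tau\in\Alg(X_N)$.

We allow finite sums $\mu=\sum_k\mu^{(k)}$ of measures of different degrees $k$. An \emph{elementary operator} is a finite sum of maps
$$
\mu\mapsto f\cdot s(\mu^{(k)}\otimes\psi^{\otimes j}),
$$
where $f$ is a polynomial and $s$ is a permutation of the $k+2j$ variables. These operators preserve integrality and weights. They are closed under composition and under tensoring with the identity. The \emph{contraction} of the last two variables is
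$$
(\tr\mu)(x):=\sum_{a\in\Omega}\mu(x,\bar a,a)/q(a),
$$
and any two variables can be contracted after a permutation. Contractions also preserve weights.

\begin{proposition}[see Section~\ref{sec:join}]\label{prop:geom}
The module $(\LL(X)/\Z h)\otimes A$ consists of the measures of degree $N$ obtained from $1\in V_0$ by elementary operators. Algebraic measures are stable under tensor products, elementary operators, and contractions that leave at least two variables.
\end{proposition}

The algebraic core of the paper is the following statement.

\begin{theorem}[see Section~\ref{sub:weights}]\label{thm:weights}
For each weight $\lambda$ there is an explicit element $g_\lambda\in\bigoplus_kV_k(\lambda)$, with $g_0=1$, such that every element of every $V_k(\lambda)$ is the image of $g_\lambda$ under an elementary operator.
\end{theorem}

For $\lambda=0$ this gives
\begin{equation}\label{eq:L}
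(\LL(X)/\Z h)\otimes A=V_N(0).
\end{equation}
The right-hand side is defined by a condition on supports. So $(H_n(X)/\LL(X))\otimes A$ is torsion free, and \emph{$\LL(X)$ is primitive}. The proof of Theorem~\ref{thm:weights} also produces a triangular basis, which gives the discriminant. For Theorem~\ref{thm:hodge} we need all weights in $\Lambda$. We must also control the congruences between different weights, because $V_N(\Lambda)$ is in general larger than the sum of the modules $V_N(\lambda)$.

\section{Joins and contractions}\label{sec:join}

Here we prove Proposition~\ref{prop:geom}. For a topological $n$-cycle $C$ in $X$, let $\hat C\subset\C^N$ be the complex cone over $C$. The function $F=\sum z_i^m$ is positive on $W^N\setminus\{0\}$. So $\hat C$ meets the translates of $W^N$ only at the origin.

\begin{lemma}\label{lem:link}
For each monomial $g$ in $t_1,\dots,t_N$, the number $\ip{C,gS}$ equals the local intersection number $\hat C\cdot gW^N$, up to a sign depending only on $N$.
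\end{lemma}

\begin{proof}
We may assume that $g=1$. The chain $W$ bounds the sector $\Theta=\{-2\pi/m\le\arg z\le0\}$. So $\hat C\cdot W^N$, which is a linking number in the unit sphere, is up to sign the intersection number of the links of $\hat C$ and $\Theta\times W^{N-1}$.

At a nonzero point of $\Theta\times W^{N-1}$, the function $F$ vanishes if and only if $z_1\in\eta^{-1}\R_{>0}$ and $|z_1|^m=\sum_{i>1}z_i^m$. There $\partial F/\partial z_1\ne0$. Hence the link of $\Theta\times W^{N-1}$ meets the link of $\{F=0\}$ transversally, in a cycle that projects homeomorphically onto $S$. The link of $\{F=0\}$ is a circle bundle over $X$, in which the link of $\hat C$ is the preimage of $C$. The projection formula completes the proof.
\end{proof}

By the lemma, a permutation of the coordinates permutes the variables of $\mu_C$, up to sign. Next, let $C\subset X_N$ and $C'\subset X_{N'}$ be middle-dimensional cycles. Their \emph{join} $C*C'\subset X_{N+N'}$ is the cycle with cone $\hat C\times\hat C'$, and the lemma gives
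\begin{equation}\label{eq:join}
\mu_{C*C'}=\pm\,\mu_C\otimes\mu_{C'},
\end{equation}
with a sign depending only on $N$ and $N'$. We also have $\mu_{t_iC}=t_i^{-1}\mu_C$.

For $N=2$, the sphere $S$ is $(1:\eta)-(1:\eta^{-1})$, and the point $v:=(1:\eta^{-1})$ has measure $-\psi$. The standard spaces are the images of $v*\dots*v$ under $G$ and the permutations. This proves the first assertion of Proposition~\ref{prop:geom}, which is a form of~\cite[Theorem~2.2]{DS}. It also proves stability under tensor products and elementary operators.

For contractions, let $N\ge4$, place $X':=X_{N-2}$ in the first $N-2$ coordinates, and place $v$ in the last two. The map $C'\mapsto C'*v$ is induced by the algebraic correspondence
$$
\Gamma=\{(z',z)\in X'\times X\mid z\text{ lies on the line through $z'$ and $v$}\}.
$$
By equivariance, $\Gamma_*$ maps $H^\circ(X')$ into $H^\circ(X)$. For $\tau'\in H^\circ(X')$, expand both sides of $\ip{\Gamma^*\tau,\tau'}=\ip{\tau,\Gamma_*\tau'}$ by \eqref{eq:form} and \eqref{eq:join}. Since $\psi(a,\bar a)=q(\bar a)$, we find
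$$
\mu_{\Gamma^*\tau}=\pm\tr\mu_\tau .
$$
As $\Gamma^*$ preserves algebraic classes, the proposition is proved. \qed

\medskip
We record a concrete form of $\Gamma^*$. Let $\Pi$ be the hyperplane spanned by $X'$ and $v$, and let $\pr$ be the projection from $v$. Then $\Gamma$ maps onto the cone $X\cap\Pi$, isomorphically away from $v$. So, if an algebraic cycle $C$ avoids $v$ and has no component in $\Pi$, then
\begin{equation}\label{eq:proj}
\tr\mu_C=\pm\,\mu_{\pr_*(C\cdot\Pi)}.
\end{equation}

\section{The modules $V_k(\lambda)$}

\subsection{Preliminaries}\label{sub:prelim}
We identify the exterior algebra on the $\delta_a$ with the antisymmetric measures, by taking $\delta_{a_1}\wedge\dots\wedge\delta_{a_k}$ to be the signed sum of all permutations of $\delta_{a_1}\otimes\dots\otimes\delta_{a_k}$. The wedge product is then a signed sum of shuffles. Let $\iota_a$ be the interior product dual to $\delta_a$. For $U=\{a_1,\dots,a_k\}\subset\Omega$, put
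$$
\delta_U:=\frac{\delta_{a_1}\wedge\dots\wedge\delta_{a_k}}{\prod_{i<j}(a_i-a_j)},\qquad
\pi_U(a):=\prod_{c\in U\setminus\{a\}}(a-c),
$$
with $\delta_\emptyset=1$. For a polynomial $f$, the number $\int f\delta_U$ is a symmetric polynomial in $a_1,\dots,a_k$ with coefficients in $A$. Thus $\delta_U$ is integral. We have
\begin{equation}\label{eq:wedge}
\delta_a\wedge\delta_U=\pi_U(a)\,\delta_{U\cup\{a\}}\quad(a\notin U),\qquad
\iota_a\delta_U=\delta_{U\setminus\{a\}}/\pi_U(a)\quad(a\in U).
\end{equation}
Since $\pi_\Omega(a)=m\bar a/(a-1)$, we also have
\begin{equation}\label{eq:q}
q(a)\sim1/\pi_\Omega(a),\qquad
q(a)\,\pi_U(\bar a)\sim1/\pi_{\Omega\setminus\bar U}(a)\quad(\bar a\notin U).
\end{equation}
On antisymmetric measures, the maps
$$
T_-(\nu):=\sum_{c\in\Omega}\iota_c\nu\otimes\delta_c,\qquad
T_+(\nu):=\sum_{c\in\Omega}q(c)\,(\delta_{\bar c}\wedge\nu)\otimes\delta_c
$$
are given by elementary operators. Indeed, $T_-$ moves the first variable to the end, and $T_+(\nu)$ is a signed sum of permutations of $\nu\otimes\psi$.

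Even $m$ requires one more construction. Put $y(c):=(1+c)(1+\bar c)$ and, for $c\ne-1$,
$$
\kappa_c:=\frac{q(c)}{1+c}\,\delta_{\bar c}\wedge\delta_c=\kappa_{\bar c},\qquad
e^\kappa:=\sideset{}{'}\prod_c(1+\kappa_c).
$$
For $U\subset\Omega\setminus\{-1\}$, put $U^+:=U\cup\{-1\}$ and $E_U:=e^\kappa\wedge\delta_{U^+}$. The Leibniz rule gives
\begin{equation}\label{eq:E}
\iota_cE_U+\frac{q(c)}{1+c}\,\delta_{\bar c}\wedge E_U=e^\kappa\wedge\iota_c\delta_{U^+}\qquad(c\ne-1).
\end{equation}

\begin{lemma}\label{lem:pf}
Let $f$ be a polynomial on $\Omega$ with $f(c)=f(\bar c)$. The wedge product with $\prod'_c(1+f(c)y(c)\kappa_c)$ is given by an elementary operator. If $f$ is a power series whose coefficients are such polynomials, the same holds coefficient by coefficient.
\end{lemma}

\begin{proof}
The measure $\omega:=\sum'_cf(c)y(c)\kappa_c$ is the difference of $f(t_2)\psi$ and its transpose. The part of degree $2j$ of the product is $\omega^{\wedge j}/j!$. This is a signed sum of permutations of $\omega^{\otimes j}$, one for each partition of the $2j$ variables into pairs.
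\end{proof}

For a weight $\lambda$ and $k\ge1$, put $U_k:=\{a\ne-1\mid\lambda(a)\ge k\}$. We define
$$
g_\lambda:=\begin{cases}
\delta_{U_1}\otimes\delta_{U_2}\otimes\delta_{U_3}\otimes\cdots&\text{if $\lambda$ is even,}\\
E_{U_1}\otimes\delta_{U_2}\otimes\delta_{U_3}\otimes\cdots&\text{if $\lambda$ is odd.}
\end{cases}
$$
This element has weight $\lambda$. The \emph{level} of $a\in\Omega$ is $\ell_\lambda(a):=\lambda(a)$ for $a\ne-1$, and $\ell_\lambda(-1):=\frac12$.

\begin{lemma}\label{lem:step}
Let $a\in\Omega$, and put $\Omega_a:=\{c\in\Omega\mid\ell_\lambda(c)\ge\ell_\lambda(a)\}$. Some elementary operator takes $g_\lambda$ to an element
$$
\sum_{c\in\Omega_a}\nu_c\otimes\delta_c\qquad\text{with}\qquad \nu_a\sim g_{\lambda-[a]}/\pi_{\Omega_a}(a).
$$
\end{lemma}

\begin{proof}
In each case we operate on one tensor factor of $g_\lambda$, and then move the last variable of that factor to the very end.

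(1) Suppose that $a\ne-1$, that $k:=\lambda(a)\ge1$, and that the $k$-th factor is $\delta_{U_k}$. Then $\Omega_a=U_k$, and $g_{\lambda-[a]}$ arises by deleting $a$ from $U_k$. Apply $T_-$ to this factor and use \eqref{eq:wedge}.

(2) Suppose that $a\ne-1$, that $k:=1-\lambda(a)\ge1$, and that the $k$-th factor is $\delta_{U_k}$. Then $\Omega_a=\Omega\setminus\bar U_k$, and $g_{\lambda-[a]}$ arises by adding $\bar a$ to $U_k$. Apply $T_+$ and use \eqref{eq:wedge} and \eqref{eq:q}.

In the remaining cases $m$ is even and only the first factor changes. Write $U:=U_1$ and $O:=\Omega\setminus(U^+\cup\bar U)$.

(3) Suppose that $\lambda$ is odd and $a=-1$, so $\Omega_a=U^+$. Apply $T_-$ to the part of lowest degree of $E_U$, which is $\delta_{U^+}$.

(4) Suppose that $\lambda$ is odd and $a\in O$, so $\Omega_a=\Omega\setminus\bar U$. Apply $T_-$ to $E_U$. By \eqref{eq:E}, we have $\iota_cE_U=0$ for $c\in\bar U$, and
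$$
\iota_aE_U=-\frac{q(a)}{1+a}(\bar a+1)\pi_U(\bar a)\,E_{U\cup\{\bar a\}}\sim E_{U\cup\{\bar a\}}/\pi_{\Omega_a}(a).
$$

(5) Suppose that $\lambda$ is odd and $\ell_\lambda(a)=1$, so $\Omega_a=U$. Apply $(1+t)T_-+T_+$ to $E_U$, where $t$ is the last variable. The coefficient of $\delta_{-1}$ is zero. For $c\ne-1$, the coefficient of $\delta_c$ is $(1+c)e^\kappa\wedge\iota_c\delta_{U^+}$ by \eqref{eq:E}. It vanishes for $c\notin U$, and it equals $E_{U\setminus\{a\}}/\pi_U(a)$ for $c=a$.

(6) Suppose that $\lambda$ is even and $a=-1$, so $\Omega_a=U^+$. Let $w$ be an indeterminate, and expand
$$
w\sideset{}{'}\prod_{c\in O}(w+y(c))\cdot
\sum_{u\in\Omega}\frac{q(u)}{w+y(u)}
\biggl(\sideset{}{'}\prod_c\Bigl(1+\frac{y(c)\kappa_c}{w+y(c)}\Bigr)\wedge\delta_{\bar u}\wedge\delta_U\biggr)\otimes\delta_u
$$
as a Laurent series in $w^{-1}$. By Lemma~\ref{lem:pf}, each coefficient is obtained from $T_+(\delta_U)$ by an elementary operator. We take the coefficient of $w^0$.

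The terms with $u\in\bar U$ vanish. In the inner product, only conjugate pairs contained in $O\setminus\{u,\bar u\}$ contribute. So a term with $u\in O$ is a polynomial in $w$ divisible by $w$, and it contributes nothing. As $y(-1)=0$, the term with $u=-1$ is a polynomial in $w$, and its value at $w=0$ gives
$$
\nu_{-1}=\frac2m\,\pi_U(-1)\,E_U\sideset{}{'}\prod_{c\in O}y(c).
$$
The product of $y(c)$ over all conjugate pairs is $m/2$, and $\prod_{c\in U}y(c)\sim\pi_U(-1)^2$. Hence $\nu_{-1}\sim E_U/\pi_U(-1)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weights}}\label{sub:weights}
For even $\lambda$, the element $g_\lambda$ is integral. Multiplying the result of case (6) by $\prod_{c\in U}(t-c)$, we see that $g_{\lambda-[-1]}\otimes\delta_{-1}$ is integral. Thus all $g_\lambda$ are integral.

For each $\lambda$, fix a total order $<_\lambda$ on $\Omega$ along which the level is non-increasing, and put
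$$
\gamma_\lambda(a):=\prod_{c<_\lambda a}(a-c).
$$
We argue by induction on $k$, the case $k=0$ being trivial. Let $F_a\subset V_k(\lambda)$ consist of the measures of the form $\mu=\sum_{c\le_\lambda a}\mu_c\otimes\delta_c$. Multiplication by $\prod_{c<_\lambda a}(t_k-c)$ shows that $\gamma_\lambda(a)\mu_a$ is integral. So we have a homomorphism
\begin{equation}\label{eq:lead}
F_a\to V_{k-1}(\lambda-[a]),\qquad\mu\mapsto\gamma_\lambda(a)\mu_a,
\end{equation}
whose kernel is the preceding term of the filtration.

By induction, any element of the target is $T(g_{\lambda-[a]})$, where $T$ is an elementary operator with values in degree $k-1$. Take the element given by Lemma~\ref{lem:step}, and multiply it by the product of $t-c$ over all $c\in\Omega_a$ with $c>_\lambda a$, where $t$ is the last variable. Then apply $T\otimes1$. The result lies in $F_a$, is the image of $g_\lambda$ under an elementary operator, and is sent by \eqref{eq:lead} to a unit multiple of $T(g_{\lambda-[a]})$. Induction along the filtration completes the proof. \qed

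\subsection{Proof of Theorem~\ref{thm:disc} and Corollary~\ref{cor:surface}}\label{sub:disc}
Primitivity was deduced in Section~\ref{sec:outline}. Let $x$ run over the words of weight $0$ in $\Omega^N$, and put $\lambda_i:=\wt(x_1,\dots,x_i)$. All the maps \eqref{eq:lead} are onto. Hence $V_N(0)$ has a basis whose matrix of values is triangular, with diagonal entries $\prod_i\gamma_{\lambda_i}(x_i)^{-1}$. The class $h$ is part of a basis of $\LL(X)$, and $\ip{h,h}=m$. So \eqref{eq:form}, \eqref{eq:L} and \eqref{eq:q} give
\begin{equation}\label{eq:prod}
\disc\LL(X)\sim m^{1-b(0)}\prod_{x,i}\frac{\pi_\Omega(x_i)}{\gamma_{\lambda_i}(x_i)^2}
=m^{1-b(0)}\prod_{x,i}\ \prod_{c\ne x_i}(x_i-c)^{\pm1},
\end{equation}
where the exponent is $+1$ if and only if $x_i<_{\lambda_i}c$.

For distinct $a,c\ne-1$, let $s$ be the involution of $\Omega$ exchanging $a$ with $c$ and $\bar a$ with $\bar c$, and fixing all other elements. If $\lambda_i(a)=\lambda_i(c)$, then $s$ fixes $\lambda_i$. Applying $s$ to $x_1,\dots,x_i$ then exchanges the words with $x_i=a$ and those with $x_i=c$, so their contributions to the exponent of $a-c$ cancel. We may therefore replace each exponent in \eqref{eq:prod} by
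$$
\sgn\bigl(\ell_{\lambda_i}(x_i)-\ell_{\lambda_i}(c)\bigr).
$$
Since $a-c\sim\bar a-\bar c$, we count the sets $\{a,c\}$ and $\{\bar a,\bar c\}$ together. They are a single set if $c=\bar a$.

(1) Let $a,c\ne-1$. Read a word as a walk $r_0=0,r_1,\dots,r_N$ that goes up by one at the letters in $\{a,\bar c\}$, goes down by one at those in $\{c,\bar a\}$, and otherwise stays put. A word of weight $0$ gives a closed walk and contributes $\sum_i(r_i-r_{i-1})\sgn r_i$. Comparison with $\sum_i(|r_i|-|r_{i-1}|)=0$ shows that this is the number of steps from $\pm1$ to $0$. The total number of such returns, over all closed walks with $2j$ steps $\pm1$, is
$$
\sum_{i=1}^j\binom{2i}{i}\binom{2j-2i}{j-i}=4^j-\binom{2j}{j}.
$$
This is also the number of walks with $2j$ steps that are not closed.

Call two words equivalent if one is obtained from the other by applying $s$ to some letters. Changing a down step into an up step in this way adds $[a]-[c]$ to the weight. So the classes containing a word of weight $0$ consist of all the words of weight $k([a]-[c])$, $k\in\Z$, and the walk of such a word ends at $2k$. The total exponent is therefore $\sum_{k\ne0}b(k[a]-k[c])$. It equals $2e_2$ if $c\ne\bar a$. It equals $2e_1$ if $c=\bar a$, because $b(k[a])=0$ for odd $k$.

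(2) Let $c=-1$, and put $r_i:=\lambda_i(a)$. A letter $a$ or $\bar a$ contributes $|r_i|-|r_{i-1}|$, and these contributions sum to zero. A letter $-1$ contributes $2$ if $r_i=0$, and $0$ otherwise. Fix the positions and values of all letters outside $\{a,\bar a,-1\}$, with total weight $0$. An even number $j$ of positions remains. Let $w_i$ count the words of length $i$ in $a,\bar a,-1$ having equally many $a$ and $\bar a$, so that $\sum_iw_iz^i=(1-2z-3z^2)^{-1/2}$. The contribution is
$$
2\sum_{i=1}^jw_{i-1}w_{j-i}=\frac{3^j-1}{2}.
$$
This is the number of ways to fill the $j$ positions using $-1$ an odd number of times. So the total exponent is $\sum_{k\text{ odd}}b(k[a]+[-1])=2e_3$.

We conclude that $\disc\LL(X)\sim m^{1-b(0)}D_1^{e_1}D_2^{e_2}D_3^{e_3}$, with the following notation. First,
$$
D_1:=\prod_{a\in\Omega\setminus\{-1\}}(1-a^2)
$$
equals $m$ for odd $m$, and $(m/2)^2$ for even $m$. Next, $D_2$ is the product of $a-c$ over the two-element subsets of $\Omega\setminus\{-1\}$ with $c\ne\bar a$. Finally, $D_3:=\prod_{a\in\Omega\setminus\{-1\}}(1+a)=m/2$ for even $m$, and $D_3:=1$ for odd $m$. From
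$$
D_1D_2^2D_3^2\sim\prod_{a\in\Omega}\pi_\Omega(a)\sim m^{m-2}
$$
we get $D_2^2\sim m^{m-3}$ for odd $m$, and $D_2^2\sim16m^{m-6}$ for even $m$. The only rational units of $A$ are $\pm1$, so Theorem~\ref{thm:disc} follows.

For $N=4$, a direct count gives $b(0)=3(m-1)(m-2)$ for odd $m$, and one more than this for even $m$. It also gives $e_1=6m-13$, $e_2=12m-30$ for $m\ge5$, and $e_3=12m-28$ for even $m$. The value of $e_2$ does not affect the formula when $m\le4$. Substitution proves Corollary~\ref{cor:surface}. \qed

\section{The integral Hodge classes}\label{sec:hodge}

By \eqref{eq:dict}, the equality $\Alg(X)=\Hdg(X)$ holds if and only if every element of $V_N(\Lambda)$ is algebraic. This is true for $N=4$ by the Lefschetz theorem on $(1,1)$-classes. If $m$ is prime or $m=4$, then $\Lambda=0$ by~\cite{R,S1}, and \eqref{eq:L} applies. So Theorem~\ref{thm:hodge} remains to be proved for $m=6,8,9,10$.

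\subsection{A lemma on surfaces}
Let $N=4$. On $\fA$, the polynomial
$$
\Delta(x):=\sum_{i=1}^4(x_i-\bar x_i)=\bar x_1(x_1x_2-1)(x_1x_3-1)(x_1x_4-1)
$$
vanishes exactly at the words of weight $0$. Let $\fT\subset\fA$ be the set of the other words.

\begin{lemma}\label{lem:surface}
Every integral measure supported on $\fT$ has the form $\Delta\mu$, where $\mu$ is an integral measure supported on $\fA$.
\end{lemma}

\begin{proof}
Let $M$ consist of the restrictions to $\fT$ of integral measures on $\fA$, and let $M_0$ consist of the integral measures supported on $\fT$. Then $\Delta M\subset M_0\subset M$. By \eqref{eq:L}, we have $M=(H_2(X)/\LL(X))\otimes A$. Pairing with a line shows that an integral class in $\Q h+\LL(X)^\perp\otimes\Q$ lies in $\Z h+\LL(X)^\perp$. Hence $M_0=\LL(X)^\perp\otimes A$. Since $\LL(X)$ is primitive in a unimodular lattice, the determinant of the inclusion $M_0\subset M$ is $\pm\disc\LL(X)$.

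On the other hand, for $c\in\Omega$, the number of $x\in\fT$ with $x_1x_2=c$ is
$$
(m-2)(m-4)+\#\{a\in\Omega\mid a^2=c\}.
$$
Indeed, there are $m-2$ choices for each of $x_1$ and $x_3$, and we must exclude $x_3\in\{\bar x_1,\bar x_2\}$. So the determinant of $\Delta$ on $M$ is
$$
\prod_{x\in\fT}\Delta(x)\sim\bigl(m^{(m-2)(m-4)}D_1\bigr)^3=|\disc\LL(X)|,
$$
by Corollary~\ref{cor:surface}. Therefore $\Delta M=M_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hodge} for $m=6,8,9$}
Write $l_k:=\lambda(\zeta^k)$. The linear equations defining $\Lambda$ are as follows.
$$
\begin{array}{c|l|c|c}
m&\text{equations}&\xi&\Delta(\xi)\\ \hline
6&2l_1+l_2=0&(\zeta,\zeta^3,\zeta^4,\zeta^4)&-\sqrt{-3}\\
8&3l_1+2l_2+l_3=l_1-2l_2+3l_3=0&(\zeta,\zeta^4,\zeta^5,\zeta^6)&-2i\\
9&7l_1+5l_2+3l_3+l_4=5l_1+l_2-3l_3-7l_4&(\zeta,\zeta^4,\zeta^6,\zeta^7)&-\sqrt{-3}\\
&\qquad=l_1-7l_2+3l_3-5l_4=0&&
\end{array}
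$$
The coefficient of $[-1]$ is determined by parity. Solving the equations, we find $\Lambda=\Z\sigma$, where $\sigma$ is the weight of the word $\xi$ in the table. Put $\theta:=\Delta(\xi)$. Enumerate the integers as
$$
k_0,k_1,k_2,\ldots=0,1,-1,2,-2,\dots.
$$
We shall show that $\theta^j$ bounds the denominator that can occur at the weight $k_j\sigma$, and that algebraic cycles attain this bound.

\begin{lemma}\label{lem:upper}
For all $j$ and $N$, there is a polynomial $f_j$ on $\Omega^N$ that equals $\theta^j$ on the words of weight $k_j\sigma$ and vanishes on those of weight $k_i\sigma$, $i<j$.
\end{lemma}

\begin{proof}
The series $Q_x:=\prod_i(1-\bar x_iz)/(1-x_iz)\in A[[z]]$ depends only on the weight of $x$, and does so multiplicatively. Its coefficients are polynomials in $x$. Since $\xi_1\xi_2\xi_3\xi_4=1$, we have
$$
Q_\xi=1+\theta Y,\qquad Y:=\frac{z-z^3}{\prod_i(1-\xi_iz)},
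$$
and $A[[z]]=A[[Y]]$. Write $\{k_0,\dots,k_{j-1}\}=\{-l,\dots,j-1-l\}$, so that $k_j+l$ is $j$ or $-1$. The coefficient of $Y^j$ in $Q_\xi^lQ_x$ is a polynomial in $x$. Its value at the weight $k\sigma$ is $\theta^j\binom{k+l}{j}$. Up to sign, it is the required polynomial.
\end{proof}

\begin{lemma}\label{lem:lower}
For each $j\ge1$, there is an algebraic measure $\beta_j$ that is the sum of $\theta^{-j}g_{k_j\sigma}$ and of measures of weights $k_i\sigma$, $i<j$.
\end{lemma}

\begin{proof}
We have $\sigma(a)\ne0$ for all $a\ne-1$. So the factor $e^\kappa$ has no effect, and all $g_{k\sigma}$ are homogeneous. Explicitly, $g_\sigma=\delta_{\{\zeta,\zeta^3,\zeta^4\}}\otimes\delta_{\zeta^4}$ for $m=6$, and $g_\sigma=\delta_{\{\xi_1,\dots,\xi_4\}}$ for $m=8,9$. In the latter two cases, the $\xi_i$ are the roots of $(t^2-i)(t+i)(t+1)$ and of $(t^3-\zeta^3)(t-\zeta^6)$, respectively.

Hence, for a monomial $f$, the number $\int fg_\sigma$ lies in $\Z[i]$ if $m=8$, and in $\Z[e^{2\pi i/3}]$ otherwise. The number $\int fg_{-\sigma}$ is its complex conjugate. It follows that $(g_\sigma-g_{-\sigma})/\theta$ is integral. Applying Lemma~\ref{lem:surface} to $g_\sigma$ and to this measure, we obtain integral measures
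$$
\alpha=\theta^{-1}g_\sigma+(\text{weight }0),\qquad
\alpha'=\theta^{-2}(g_\sigma+g_{-\sigma})+(\text{weight }0).
$$
They lie in $V_4(\Lambda)$, so they are algebraic.

Take $\alpha\otimes\alpha'^{\otimes(k-1)}$ if $j=2k-1$, and $\alpha'^{\otimes k}$ if $j=2k$. This algebraic measure is the sum of $\theta^{-j}g_{\pm\sigma}^{\otimes k}$, where $k_j=\pm k$, and of terms of earlier weights. For $m=9$ we have $g_{\pm\sigma}^{\otimes k}=g_{\pm k\sigma}$, and we are done.

For $m=6,8$, let $U$ be the set $U_1$ of $\pm\sigma$. Up to a permutation, $g_{\pm k\sigma}$ arises from $g_{\pm\sigma}^{\otimes k}$ by replacing $2\lfloor k/2\rfloor$ factors $\delta_{U^+}$ by $\delta_U$. Contract one variable of a factor $\delta_{U^+}$ with one variable of another. Since $\Omega=U\sqcup\bar U\sqcup\{-1\}$, only $a=-1$ contributes. By \eqref{eq:wedge} and \eqref{eq:q}, the result is
$$
\pm\frac{\delta_U\otimes\delta_U}{q(-1)\,\pi_U(-1)^2}\sim\delta_U\otimes\delta_U.
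$$
Contractions preserve weights and algebraicity, so $\lfloor k/2\rfloor$ of them yield $\beta_j$, up to a unit and a permutation.
\end{proof}

Now let $\mu\in V_N(\Lambda)$, and write $\mu=\mu_0+\dots+\mu_j$ with $\mu_i$ of weight $k_i\sigma$. If $j=0$, then $\mu$ is algebraic by \eqref{eq:L}. Otherwise, $\theta^j\mu_j=f_j\mu$ is integral. By Theorem~\ref{thm:weights}, it equals $T(g_{k_j\sigma})$ for an elementary operator $T$ with values in degree $N$. Then $T(\beta_j)$ is algebraic, and $\mu-T(\beta_j)\in V_N(\Lambda)$ involves only the weights $k_i\sigma$ with $i<j$. By induction on $j$, the measure $\mu$ is algebraic. \qed

\subsection{Proof of Theorem~\ref{thm:2p}}\label{sub:2p}
Let $m=2p$. Let $\Omega^+$ be the set of primitive $p$-th roots of unity, and $\Omega^-:=\Omega\setminus\Omega^+$. For $w\in\Omega^+$, the weight
$$
\sigma_w:=[w]+[-w]+[\bar w^2]+[-1]=-\sigma_{\bar w}
$$
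lies in $\Lambda$, because $\{r\}+\{r+\frac12\}=\{2r\}+\frac12$ for real $r$. By the case of prime degree and by parity, a weight in $\Lambda$ that involves only $\Omega^+\cup\{-1\}$ is zero. Hence every $\lambda\in\Lambda$ equals $\sum'_{w\in\Omega^+}n_w\sigma_w$, where $n_w:=\lambda(-w)$.

From now on we replace $A$ by its localization at a maximal ideal $\fp$. All preceding results remain valid. For Theorem~\ref{thm:2p} we assume that $p\notin\fp$, and we must show that $V_N(\Lambda)$ consists of algebraic measures.

Divide $\Omega$ into the \emph{blocks} $\{w,-w\}$, $w\in\Omega^+$, and $\{-1\}$. Elements of different blocks differ by units, so the characteristic function of each block is a polynomial. The numbers
$$
\lambda(w^2)+\lambda(-w^2)=2n_{w^2}-n_w
$$
determine $\lambda\in\Lambda$: if they all vanish, the largest $|n_w|$ must be zero. For $\lambda=\wt x$, they depend only on the blocks of the letters of $x$. Therefore $V_N(\Lambda)=\bigoplus_{\lambda\in\Lambda}V_N(\lambda)$. By Theorem~\ref{thm:weights}, it suffices to obtain each $g_\lambda$, $\lambda\ne0$, from an algebraic measure by an elementary operator.

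Let $g'_\lambda$ be the tensor product of the measures $\delta_{U_k\cap B}$, over all $k$ and all blocks $B$, and of $\delta_{-1}$ if $\lambda$ is odd. Any $\delta_U$ is a unit times the wedge product of the $\delta_{U\cap B}$. Moreover, $1/y$ is given by a polynomial on $\Omega\setminus\{-1\}$, so the wedge product with $e^\kappa$ is elementary by Lemma~\ref{lem:pf}. Thus $g_\lambda$ is the image of $g'_\lambda$ under an elementary operator.

To see that $g'_\lambda$ is algebraic, start with the tensor product of $n_w$ copies of the algebraic measure
$$
\delta_{\{w,-w\}}\otimes\delta_{\bar w^2}\otimes\delta_{-1}\in V_4(\sigma_w),
$$
over all $w$ with $n_w>0$. Up to units, a contraction takes $\delta_{-1}\otimes\delta_{-1}$ to $1$, and takes $\delta_{\{w,-w\}}\otimes\delta_{\bar w}$ to $\delta_{-w}$. This is because $q(-1)$ and $2q(w)$ are units. Perform such contractions as long as possible.

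For each $w$, the initial product contains at most one of the types $\delta_{\{w,-w\}}$, $\delta_{\{\bar w,-\bar w\}}$, and at most one of the types $\delta_w$, $\delta_{\bar w}$. So the final product has no two mutually inverse letters, and it does not contain both $\delta_w$ and $\delta_{-w}$ as factors. As it has weight $\lambda$, it equals $g'_\lambda$ up to a unit and a permutation. \qed

\subsection{Proof of Theorem~\ref{thm:hodge} for $m=10$}
We keep the notation of Section~\ref{sub:2p}, with $p=5$. Only the case $5\in\fp$ remains. The characteristic functions of $\Omega^\pm$ are now polynomials, so $V_1=V^+\oplus V^-$, where $V^\pm$ is supported on $\Omega^\pm$. We realize $V^-$ as a direct summand of $V^+\otimes V^+$. For $a,c,w\in\Omega^+$, put
$$
I(\delta_{-w}):=\delta_{\{\bar w,w^2\}},\quad
I(\delta_{-1}):=\frac14\sum_{a\in\Omega^+}\delta_{\{a,\bar a\}},\quad
R(\delta_a\otimes\delta_c):=\frac{a-c}{2}\,\delta_{-ac}.
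$$
Then $R\circ I$ is the identity, and $R$ clearly preserves integrality.

So does $I$. For a polynomial $f$, write $\int f\delta_{\{a,c\}}=s(a,c)$ with $s\in A[t_1,t_2]$. For $\mu\in V^-$ we have
$$
\int f\,I(\mu)=\int s(-t^{-1},t^2)\,\mu+\frac{\mu(-1)}4\Bigl(\sum_{a^5=1}s(a,\bar a)-5s(1,1)\Bigr).
$$
The bracket lies in $5A$, and $5\mu(-1)\sim\pi_\Omega(-1)\mu(-1)$ lies in $A$.

Let $\mu\in V_N(\Lambda)$. We may assume that $\mu$ is supported on a product of copies of $\Omega^+$ and $\Omega^-$. The number of copies of $\Omega^-$ is even, because $x_1\cdots x_N=1$ on the support. Apply $I$ to each of them. Each application changes the weight by $[-1]$ modulo $\Lambda$. So the result is an integral measure on a power of $\Omega^+$, with weights in $\Lambda$. It therefore has weight $0$, and it is algebraic by \eqref{eq:L}. We recover $\mu$ by applying $R$ an even number of times. Thus it suffices to prove that $R\otimes R$ preserves algebraicity.

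The map $R$ consists of tensoring with the integral measure
$$
\rho:=\sum_{a,c\in\Omega^+}q(a)q(c)\,\delta_{\bar a}\otimes\delta_{\bar c}\otimes R(\delta_a\otimes\delta_c)
$$
and making two contractions. So we need only show that $\rho\otimes\rho$ is algebraic. Each two-element subset of $\Omega^+$ is a conjugate pair or has the form $\{\bar w,w^2\}$. Hence $\rho\otimes\delta_{-1}\in V_4(\Lambda)$. Contracting the two factors $\delta_{-1}$ in $(\rho\otimes\delta_{-1})^{\otimes2}$ gives $5\,\rho\otimes\rho$. It remains to remove the factor $5$.

The measure $\rho\otimes\delta_{-1}$ is fixed by the automorphism $t_4^2$ of the surface $X_4$, which has order $5$. It is therefore an $A$-linear combination of measures of divisor classes that are invariant modulo $h$. Such classes are invariant, since the degree is preserved. By Hilbert's Theorem~90, they are represented by invariant divisors. We may omit from these divisors the irreducible curve $z_4=0$, whose measure is zero.

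Let $C$ and $C'$ be two such divisors. Consider $C*C'\subset X_8$, with the coordinates ordered so that $z_4$ and $z'_4$ come last. This cycle avoids $v$ and has no component in $\Pi$, so \eqref{eq:proj} applies. The two-dimensional cycle $Z:=(C*C')\cdot\Pi$ is invariant under the automorphism $\varepsilon$ that multiplies both $z_4$ and $z'_4$ by $\zeta^2$. It has no component in the locus $z_4=z'_4=0$, because that locus meets the join in finitely many lines. Outside this locus and $v$, the group generated by $\varepsilon$ acts freely on $\Pi$, and $\pr\circ\,\varepsilon=\pr$.

Thus an invariant component of $Z$ is either contracted by $\pr$ or mapped with degree divisible by $5$. The other components fall into orbits of five with equal images. Hence $\pr_*Z$ is five times a cycle, and $\frac15\tr\mu_{C*C'}$ is algebraic. By bilinearity, $\rho\otimes\rho$ is algebraic. This completes the proof of Theorem~\ref{thm:hodge}. \qed

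\section{Numerical comparison}

For Fermat fourfolds of small degree, Theorem~\ref{thm:disc} gives the following values.
$$
\begin{array}{c|cccc|c}
m&b(0)&e_1&e_2&e_3&|\disc\LL(X)|\\ \hline
3&20&22&0&0&3^{3}\\
4&141&112&0&182&2^{126}\\
5&400&262&440&0&5^{303}\\
6&1001&532&920&962&2^{840}\,3^{1026}
\end{array}
$$
They agree with the products of the elementary divisors found by computer in~\cite[Table~1]{AMV}. None of our proofs depends on these computations.

\end{document}
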